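\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.6cm]{geometry}
\begin{document}

\title{A LOWER BOUND ON $J/\psi$ AND $\psi'$ ABSORPTION\\ IN HADRONIC MATTER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the decay $\psi'\to J/\psi\,\pi\pi$ sets a lower bound on the cross
sections of $J/\psi$ and $\psi'$ on pions, summed over all final states. The bound
follows from unitarity and a dispersion relation at the dipion threshold
$t=4m_\pi^2$. It needs no quark model, Born approximation or multipole expansion,
and it is optimal under these assumptions. With the $D$-wave of a recent fit to
the decay, the geometric mean of the maxima of the two cross sections, continued
to $t=4m_\pi^2$, is at least 2.1 mb if the channels below the $D\bar D^*$
threshold are neglected. An estimate of these channels lowers this to 1.6 mb.
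We also derive an upper limit on the $\psi'$ relaxation time in a pion gas. It
becomes stronger the more weakly the $J/\psi$ is absorbed.

\vspace{1em}
\centerline{\large Keywords}
\noindent
heavy-ion collisions; charmonium dissociation; dispersion relations; dipion
transitions; $\psi'/\psi$ ratio
\end{abstract}

Charmonium suppression can signal deconfinement (Matsui and Satz, 1986) only as
far as the absorption by ordinary hadrons is under control. Martins (1996)
calculated the $J/\psi$ and $\psi'$ breakup cross sections in the Born
approximation of a quark exchange model (Martins {\it et al.}, 1995) and applied
them to the $\psi'/\psi$ ratio in S-U collisions. Other predictions come from
short distance QCD (Bhanot and Peskin, 1979, Kharzeev and Satz, 1994), meson
exchange (Matinyan and M\"uller, 1998), refined quark models (Wong {\it et al.},
2000) and QCD sum rules (Dur\~aes {\it et al.}, 2003). Near threshold they differ
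by orders of magnitude. Transport calculations still regard these cross sections
as uncertain (Song {\it et al.}, 2026), and the comover model fits them to
nuclear data (Ferreiro, 2015).

One pion--charmonium amplitude is measured, namely that of
$\psi'\to J/\psi\,\pi\pi$. It has been crossed to the closed charm reaction
$J/\psi\,\pi\to\psi'\pi$ (Sorge {\it et al.}, 1997, Chen and Savage, 1998, Fujii
and Kharzeev, 1999), for which Barnes and Kochelev (2003) find about 20 $\mu$b
near threshold. Closest to our work is the inequality
$\alpha_{11}\alpha_{22}\ge|\alpha_{12}|^2$ between the chromopolarizabilities of
the multipole expansion, which Sibirtsev and Voloshin (2005) applied to elastic
scattering on nucleons. The operator product expansion also gives sum rules for
the cross section of a single level (Bhanot and Peskin, 1979, Kharzeev
{\it et al.}, 1996), but their polarizability input is not measured. Here we
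connect the measured decay directly with the cross sections in the open charm
region. To our knowledge this is the first lower bound on them from data that
does not depend on a breakup mechanism.

We label $J/\psi$ and $\psi'$ by $i=1,2$, with masses $M_i$, and put
$M=\sqrt{M_1M_2}$. The pion has mass $m$. Its energy and momentum are
$\omega_i,k_i$ in the center of mass frame and $E_i,p_i$ in the rest frame of
$\psi_i$, so that $k_i\sqrt s=M_ip_i$. Let $F_{ij}(s,t)$ be the amplitude for
$\psi_j\pi^a\to\psi_i\pi^a$ with both polarization vectors normal to the
scattering plane. Only the invariant function multiplying
$\epsilon_i^*\cdot\epsilon_j$ contributes to it. Hence $F_{ij}$ has no kinematic
singularities and is even in $\nu=(s-u)/2$. The function $F_{12}$ also describes
$\psi'\to J/\psi\,\pi^+\pi^-$, where $t$ is the squared dipion mass. We assume
isospin symmetry and neglect the $\psi'$ width. Our two dynamical assumptions are
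the following.

(i) Above $s_0=(m_D+m_{D^*})^2=(3.872\ {\rm GeV})^2$, where both $k_i$ are real,
the absorptive parts are given by unitarity,
\begin{equation}
A_{ij}=\frac12\sum_X\int d\Phi_X\,
{\cal M}^*(\psi_i\pi\to X)\,{\cal M}(\psi_j\pi\to X).
\label{unit}
\end{equation}

(ii) At $t=4m^2$, $F_{12}$ obeys a fixed-$t$ dispersion relation with two
subtractions. This is the standard behaviour, known for elastic amplitudes of
stable particles at $t<4m^2$ (Jin and Martin, 1964). We assume it for $F_{12}$
and do not derive it from QCD.

At $t=4m^2$ we use the energy variable
\begin{equation}
w=\frac{\nu}{2M}=\frac{s-\frac12(M_1^2+M_2^2)+m^2}{2M},
\qquad w_0=w(s_0)=0.506\ {\rm GeV},
\end{equation}
and define
\begin{equation}
I=\frac{\pi M}{2}\,\frac{\partial^2F_{12}}{\partial\nu^2}
\bigg|_{\nu=0,\ t=4m^2},
\qquad
\hat\sigma_i(s)=\frac{A_{ii}(s,4m^2)}{2M_ip_i}.
\label{defs}
\end{equation}
The point $\nu=0$, $t=4m^2$ lies on the edge of the Dalitz plot, and $I$ is the
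threshold coefficient of the dipion $D$-wave. With $t=0$ in place of $4m^2$,
$\hat\sigma_i$ would be the total cross section of a transversely polarized
$\psi_i$. Finally, let $R$ be the contribution to $I$ of the cuts below $s_0$.
Our main result is
\begin{equation}
\boxed{\ |I-R|\ \le\ \int_{w_0}^\infty\frac{dw}{w^3}\,
\sqrt{p_1p_2\,\hat\sigma_1\hat\sigma_2}\ }
\label{main}
\end{equation}

To derive it, we write assumption (ii) as
\begin{equation}
F_{12}=F_{\rm low}(\nu)+\frac{2\nu^2}{\pi}\int_{2Mw_0}^\infty
\frac{d\nu'\,A_{12}(s',4m^2)}{\nu'(\nu'^2-\nu^2)} .
\end{equation}
Here $F_{\rm low}$ contains the subtraction constant and the cuts below $s_0$,
taken at their physical boundary values. Two derivatives at $\nu=0$ give a sum
rule of Froissart--Gribov type,
\begin{equation}
I-R=\frac1{2M}\int_{w_0}^\infty\frac{dw}{w^3}\,A_{12}(s,4m^2),
\qquad R=\frac{\pi M}{2}F''_{\rm low}(0).
\label{sum}
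\end{equation}
The difficulty is that $t=4m^2$ corresponds to an unphysical scattering angle,
which is different for the three amplitudes because $M_1\neq M_2$.

Fix $s>s_0$, take the scattering plane to be the $xz$ plane, and let $\phi_j$ be
the vector of amplitudes ${\cal M}(\psi_j\pi\to X)$ for incidence along $z$ and
polarization along $y$. Equation (\ref{unit}) defines a positive scalar product
on such vectors. A rotation about $y$ turns the momenta and leaves the
polarization unchanged. At the scattering angle $\theta$ we therefore have
\begin{equation}
A_{ij}=\langle\phi_i|e^{i\theta J_y}|\phi_j\rangle
=\sum_{\mu=-\infty}^{\infty}e^{i\mu\theta}\langle\phi_i^\mu|\phi_j^\mu\rangle ,
\qquad
t=2m^2-2\omega_i\omega_j+2k_ik_j\cos\theta ,
\label{fourier}
\end{equation}
where $\phi_j^\mu$ is the component of $\phi_j$ with $J_y=\mu$. Now define
$\eta_i$ by $\sinh\eta_i=m/k_i$, so that $\cosh\eta_i=\omega_i/k_i$. Then
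\begin{equation}
k_ik_j\cosh(\eta_i+\eta_j)=\omega_i\omega_j+m^2 .
\label{add}
\end{equation}
Thus $t=4m^2$ is reached at $\theta=i(\eta_i+\eta_j)$, for every pair $i,j$ and
at every energy. The imaginary angle is a sum of one term for each channel, and
we obtain the Gram matrix
\begin{equation}
A_{ij}(s,4m^2)=\sum_\mu\big\langle e^{-\mu\eta_i}\phi_i^\mu\,\big|\,
e^{-\mu\eta_j}\phi_j^\mu\big\rangle .
\label{gram}
\end{equation}
We may suppose that the two diagonal sums are finite, since otherwise there is
nothing to prove. As $A_{ii}$ is even in $\theta$, we have
$\|\phi_i^{-\mu}\|=\|\phi_i^{\mu}\|$. The Cauchy--Schwarz inequality then shows
that the series (\ref{fourier}) for $A_{12}$ converges absolutely and uniformly
for $|{\rm Im}\,\theta|\le\eta_1+\eta_2$. It therefore gives the analytic
continuation of $A_{12}$ to the required point, and
\begin{equation}
|A_{12}(s,4m^2)|\le\sqrt{A_{11}(s,4m^2)\,A_{22}(s,4m^2)}
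=2M\sqrt{p_1p_2\,\hat\sigma_1\hat\sigma_2}\,.
\label{cs}
\end{equation}
Inserting this in (\ref{sum}) proves (\ref{main}).

The inequality is optimal. For prescribed $\hat\sigma_1,\hat\sigma_2$, take a
single final state in the $S$-wave, with angle independent absorptive parts
$A_{ij}=\rho_i\rho_j$ and $\rho_i=(2M_ip_i\hat\sigma_i)^{1/2}$, and define
$F_{ij}$ by the dispersion integral. This has the positive form (\ref{unit}),
obeys (ii) and gives equality in (\ref{main}). A better bound needs further
input, such as the unitarity limits on individual partial waves.

Polarizations normal to the scattering plane are a known tool for positivity
bounds (de Rham {\it et al.}, 2018). Inelastic amplitudes with unequal masses
have been treated by means of backward dispersion relations (de Rham
{\it et al.}, 2025). In our case the relation (\ref{add}) removes the mass
difference from the problem at a point that belongs to the decay region. Since
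$\nu_{12}=\frac12(\nu_{11}+\nu_{22})\ge\sqrt{\nu_{11}\nu_{22}}$ at fixed $s$,
(\ref{cs}) also implies an integrated Cauchy--Schwarz inequality between the
three dispersion integrals. This weaker statement is the counterpart of the
Sibirtsev--Voloshin inequality.

Equation (\ref{gram}) shows how $\hat\sigma_i$ differs from an ordinary cross
section: the part with $J_y=\mu$ has the weight $\cosh2\mu\eta_i$. For
$k_i\gg m$ this is $\cosh2mb_x$, where $b_x=\mu/k_i$ is a component of the impact
parameter. Any model that supplies partial waves can thus be tested with
(\ref{main}) directly. For comparison with published unpolarized absorption cross
sections $\sigma_i$ we need the further hypothesis
\begin{equation}
\hat\sigma_i\le K\sigma_i .
\label{K}
\end{equation}
An absorptive part proportional to $e^{Bt/2}$ has the weight $e^{2m^2B}$, which
is 1.08 to 1.22 for $B=2$ to $5\ {\rm GeV}^{-2}$. We use $K=1.3$ in the examples,
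which leaves some room for elastic scattering and spin dependence.

We turn to the value of $I$. The contact amplitude used in fits of the decay is
\begin{equation}
F_{12}=-\frac{4}{F_\pi^2}\left(c_1\,q_+\!\cdot q_-+c_2E_+E_-+c_mm^2\right),
\qquad
c_2=\frac{4\pi^2}{3}MF_\pi^2\,\kappa\,\alpha_{12},
\label{chiral}
\end{equation}
where $q_\pm$ are the pion momenta and $E_\pm$ their energies in the $\psi'$ rest
frame. The product $\kappa\alpha_{12}$ serves here only as a name for the fitted
coefficient $c_2$. Yan {\it et al.} (2026) fit the mass and angular
distributions, including the BESIII data (Ablikim {\it et al.}, 2025), with a
dispersive treatment of $\pi\pi$ rescattering. They obtain $\kappa=0.251$ and
$|\alpha_{12}|=1.107\ {\rm GeV}^{-3}$. Since
$E_+E_-=\frac14(E_++E_-)^2-\nu^2/4M_2^2$, we find
\begin{equation}
|I|=\frac{4\pi^3}{3}\frac{M_1}{M_2}\,\kappa|\alpha_{12}|
=9.65\ {\rm GeV}^{-3}=3.76\ {\rm mb/GeV}.
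\label{I}
\end{equation}
We have left out the $D$-wave Omn\`es factor, which exceeds one at threshold and
would strengthen the bound.

The error of (\ref{I}) is systematic. The older values $\kappa=0.183$ (Bai
{\it et al.}, 2000) and $|\alpha_{12}|\approx2\ {\rm GeV}^{-3}$ (Sibirtsev and
Voloshin, 2005), which neglect rescattering, give about 5 mb/GeV. Chen
{\it et al.} (2025) add a spin flip term and find it important for the angular
distribution. This term does not contribute to $F_{12}$, but it affects the fit.
Their contact term fit has $c_2/c_1=-0.57$, compared with $-0.63$ for Yan
{\it et al.}, and its $\chi^2$ per degree of freedom exceeds 10. We take
(\ref{I}) as input. A fit that resolves the polarizations would determine $I$
more reliably.

The integral in (\ref{main}) is easily bounded. With $\delta=(M_2^2-M_1^2)/4$ one
has $\sqrt s\,\omega_{1,2}=Mw\pm\delta$. Together with
$k_1k_2\le\omega_1\omega_2-m^2$ this gives
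\begin{equation}
p_1p_2\le w^2-c^2,\qquad
c^2=\frac{\delta^2+m^2s_0}{M^2}=(0.336\ {\rm GeV})^2 ,
\end{equation}
\begin{equation}
G(w_a)=\int_{w_a}^\infty\frac{dw}{w^3}\sqrt{w^2-c^2}
=\frac{\arcsin x+x\sqrt{1-x^2}}{2c},\qquad x=\frac{c}{w_a}.
\end{equation}
In particular $G(w_0)=1.82\ {\rm GeV}^{-1}$. Let $\Sigma_i$ be the supremum of
$\hat\sigma_i$ above $s_0$. Then
\begin{equation}
\sqrt{\Sigma_1\Sigma_2}\ \ge\ \frac{|I-R|}{1.82\ {\rm GeV}^{-1}},
\label{floor}
\end{equation}
which is 2.07 mb for $R=0$.

We have no rigorous bound on $R$, so we estimate its two leading parts. The first
is the $D\bar D$ channel, which opens at $w_D=0.346$ GeV. It couples in a
$P$-wave, with amplitudes proportional to
$\boldsymbol\epsilon\cdot({\bf k}_i\times{\bf q})$, where ${\bf q}$ is the $D$
momentum. For constant couplings
$A_{12}\propto q^3k_1k_2\cos\theta=q^3(\omega_1\omega_2+m^2)$. We normalize this
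to the $D\bar D$ cross sections at $s_0$, where $\sqrt{p_1p_2}=0.328$ GeV. Between
$w_D$ and $w_0$ one has
$s(\omega_1\omega_2+m^2)/(M^2w^3)\le1.55\ {\rm GeV}^{-1}$ and
$\int dw\,(q/q_0)^3=0.064$ GeV. Hence
\begin{equation}
|R_{D\bar D}|\approx\frac{1.55\times0.064}{0.328\ {\rm GeV}}
\sqrt{\sigma_1^{D\bar D}\sigma_2^{D\bar D}}\,\bigg|_{s_0}
\le\frac{0.3}{\rm GeV}\sqrt{\Sigma_1\Sigma_2}\,.
\end{equation}

The second part is $J/\psi\,\pi$ rescattering. For static charmonia and massless
pions the couplings of Yan {\it et al.} give
\begin{equation}
\frac{F_{1j}}{2M}=\frac{4\pi^2\alpha_{1j}}{9}
\left[(2+\tfrac32\kappa)\,{\bf k}_1\!\cdot{\bf k}_j
-(2-\tfrac92\kappa)\,\omega_1\omega_j\right].
\end{equation}
Put $\xi=\alpha_{11}/|\alpha_{12}|$ and $h=(M_2-M_1)/2$, so that
$\omega_{1,2}=w\pm h$. The angular average in (\ref{unit}) produces the factor
$(2-\frac92\kappa)^2+\frac13(2+\frac32\kappa)^2=2.64$, and
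\begin{equation}
|R_{\psi\pi}|\approx\frac{2.64\,\xi}{4\pi}
\left(\frac{4\pi^2\alpha_{12}}{9}\right)^{\!2}
\left|\int_{-h}^{w_0}\!dw\,\frac{(w+h)^4(w-h)}{(w-i0)^3}\right|
=0.74\,\xi\ {\rm mb/GeV}.
\end{equation}
The integral equals $(0.35-0.16\,i)\ {\rm GeV}^3$. The unknown $\xi$ is limited by
the diagonal version of (\ref{sum}). Apart from its own low energy remainder,
this reads
\begin{equation}
4.5\,\xi\ {\rm mb/GeV}\approx\int_{0.87\,{\rm GeV}}^\infty
\frac{dE_1}{E_1^3}\,p_1\hat\sigma_1\le\frac{\Sigma_1}{0.87\ {\rm GeV}} .
\label{diag}
\end{equation}
Thus $|R_{\psi\pi}|$ is at most about $0.2\,\Sigma_1/{\rm GeV}$. We neglect the
other low channels, which are suppressed by phase space, heavy quark spin symmetry
or $c\bar c$ annihilation. Both estimated parts of $R$ vanish with the $J/\psi$
cross section, so they cannot account for the decay when that cross section is
small. For $\Sigma_1\le\Sigma_2$ they replace 1.82 by 2.32 in (\ref{floor}) with
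$R=0$, and the lower limit becomes 1.6 mb. This is nearly two orders of magnitude
above the closed charm cross section that Barnes and Kochelev extracted from the
same decay.

The bound is close to the values in use. The energy independent comover cross
sections of 0.65 mb and 6 mb (Ferreiro, 2015) have the geometric mean 2.0 mb.
With $K=1.3$ this cannot be lowered below about 1.2 mb. The quark exchange peaks
of Wong {\it et al.} (2000), about 1 mb and 6.2 mb, would supply at most
$K\sqrt{6.2}\ {\rm mb}\,[G(w_0)-G(1\,{\rm GeV})]=2.7$ mb/GeV below
$\sqrt s=4.28$ GeV. Such a model needs substantial absorption at higher energies
as well.

The constraint is strongest for the short distance form (Kharzeev and Satz, 1994,
Satz, 2009), in which slow pions hardly affect the $J/\psi$. We take the upper end
of its normalization,
\begin{equation}
\sigma_1=3\ {\rm mb}\,\left(1-\frac{0.78\ {\rm GeV}}{E_1}\right)^{5.5}.
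\label{sd}
\end{equation}
Then (\ref{diag}) gives $\xi\approx0.17$, the $D\bar D$ term is negligible, and
$|I-R|\approx3.6$ mb/GeV. In GeV units $E_1=1.091(w+0.290)$, so the bracket in
(\ref{sd}) is $(w-0.425)/(w+0.290)\le e^{-0.715/w}$. Using
$\sqrt{p_1p_2}\le w$ we get, for any $w_a\ge w_0$,
\begin{equation}
\int_{w_a}^\infty\frac{dw}{w^3}\sqrt{p_1p_2\hat\sigma_1\hat\sigma_2}
\le K\sqrt{3\ {\rm mb}\times\sup_{w>w_a}\sigma_2}\;\,
\frac{1-e^{-1.966/w_a}}{1.966\ {\rm GeV}} .
\label{tail}
\end{equation}
With $w_a=w_0$ it follows that (\ref{sd}) is compatible with the decay only if
the $\psi'\pi$ cross section reaches about 10 mb.

The argument does not extend to nucleons, for which no crossed decay exists.
However, nuclear absorption largely drops out of the $\psi'/\psi$ ratio (Martins,
1996), and we now consider the effect of comoving pions on this ratio. A
charmonium at rest in a pion gas has the inverse relaxation time
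\begin{equation}
\Gamma_i=\frac1{\tau_i}=\frac{3}{2\pi^2}\int dE_i\,p_i^2\,\sigma_i\,n(E_i),
\qquad n(E)=\frac1{e^{E/T}-1}.
\end{equation}
Choose any $w_c>w_0$, and let $I_c$ be $|I-R|$ minus the part of the integral
(\ref{main}) above $w_c$. If $I_c>0$ and (\ref{K}) holds for the $\psi'$, then
\begin{equation}
\Gamma_2\ \ge\ \frac{3M}{2\pi^2M_2}\,\frac{I_c^2}{K\,W(T)},
\qquad
W(T)=\int_{w_0}^{w_c}\frac{dw}{w^6}\,\frac{p_1\hat\sigma_1}{p_2\,n(E_2)} .
\label{rate}
\end{equation}
Indeed, (\ref{main}) and the Cauchy--Schwarz inequality give
\begin{equation}
I_c^2\le\left(\int_{w_0}^{w_c}\frac{dw}{w^3}
\sqrt{p_1p_2\hat\sigma_1\hat\sigma_2}\right)^{\!2}
\le W(T)\int_{w_0}^{w_c}dw\,p_2^2\,\hat\sigma_2\,n(E_2),
\end{equation}
and (\ref{rate}) follows from $\hat\sigma_2\le K\sigma_2$ and
$dE_2=(M/M_2)\,dw$. No assumption about the size or shape of $\sigma_2$ below
$w_c$ is made.

As an example we use (\ref{sd}) with $w_c=2$ GeV and suppose that
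$\sigma_2\le7$ mb above $w_c$. This is $7/3$ times the asymptotic value of
(\ref{sd}), the ratio of the mean squared radii of $2S$ and $1S$ oscillator
states. Equation (\ref{tail}) limits the high energy part to 1.9 mb/GeV, which
leaves $I_c=1.7$ mb/GeV. The integrand of $W$ is at most
$K\times3\ {\rm mb}\times f(w)/n(E_2)$, where
$f=(p_1/p_2)(1-0.78/E_1)^{5.5}/w^6$ takes the following values in GeV units:
\begin{center}
\begin{tabular}{c|ccccccc}
$w$ & 0.506 & 0.75 & 1.00 & 1.25 & 1.50 & 1.75 & 2.00\\ \hline
$E_2$ & 0.188 & 0.411 & 0.640 & 0.869 & 1.099 & 1.328 & 1.557\\
$f$ & 0.0014 & 0.0273 & 0.0263 & 0.0165 & 0.0095 & 0.0055 & 0.0032
\end{tabular}
\end{center}
Simpson's rule then gives the limits below. We include the two temperatures used
by Martins (1996), although they lie above the QCD crossover.
\begin{center}
\begin{tabular}{c|ccc}
$T$ [MeV] & 155 & 200 & 250\\ \hline
$\int dw\,f/n$ [GeV$^{-5}$] & 19.5 & 3.0 & 0.89\\
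lower limit on $\Gamma_2$ [MeV] & 10 & 65 & 220\\
upper limit on $\tau_2$ [fm/$c$] & 20 & 3.0 & 0.9
\end{tabular}
\end{center}
In this example $\Gamma_1$ stays below 0.2 MeV. Without regeneration, a time
$\tau$ spent in the gas multiplies the $\psi'/\psi$ ratio by
$e^{-(\Gamma_2-\Gamma_1)\tau}$. At $T=200$ MeV the ratio is therefore halved in
about 2 fm/$c$ or less. In the opposite case of a $J/\psi$ cross section of 3 mb
from threshold on, the high energy part can nearly saturate (\ref{main}), and
(\ref{rate}) gives no useful limit.

The inequality (\ref{main}) rests only on assumptions (i) and (ii). The numbers
depend in addition on the fitted $D$-wave, on our estimate of $R$ and, in the
comparisons with models, on $K$. We have bounded the cross sections and have not
determined them, and a limit on the thermal rate requires information about high
energies. Within these limits, the $J/\psi$ and $\psi'$ cross sections on pions
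cannot both be small. A hadronic baseline for the search for a quark gluon plasma
should satisfy (\ref{main}).

\vspace{1.5em}
\centerline{REFERENCES}
\vspace{0.5em}
\parindent0cm

Ablikim, M. {\it et al.} (BESIII Collaboration) (2025). arXiv:2509.23761.\\
Bai, J.Z. {\it et al.} (BES Collaboration) (2000). {\it Phys. Rev.} \underline{D 62}, 032002.\\
Barnes, T., Kochelev, N.I. (2003). nucl-th/0306026.\\
Bhanot, G., Peskin, M.E. (1979). {\it Nucl. Phys.} \underline{B 156}, 391.\\
Chen, J.-W., Savage, M.J. (1998). {\it Phys. Rev.} \underline{D 57}, 2837.\\
Chen, Y.-H., Dong, X.-K., Guo, F.-K., Hanhart, C., Kubis, B. (2025). arXiv:2512.01679.\\
de Rham, C., Melville, S., Tolley, A.J., Zhou, S.-Y. (2018). {\it JHEP} \underline{03}, 011, arXiv:1706.02712.\\
de Rham, C., Jaitly, S., Kaplanek, G. (2025). arXiv:2512.11980.\\
Dur\~aes, F.O. {\it et al.} (2003). {\it Phys. Rev.} \underline{C 68}, 035208, nucl-th/0211092.\\
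Ferreiro, E.G. (2015). {\it Phys. Lett.} \underline{B 749}, 98.\\
Fujii, H., Kharzeev, D. (1999). {\it Phys. Rev.} \underline{D 60}, 114039.\\
Jin, Y.S., Martin, A. (1964). {\it Phys. Rev.} \underline{135}, B1375.\\
Kharzeev, D., Satz, H. (1994). {\it Phys. Lett.} \underline{B 334}, 155.\\
Kharzeev, D., Satz, H., Syamtomov, A., Zinovjev, G. (1996). {\it Phys. Lett.} \underline{B 389}, 595.\\
Martins, K. (1996). hep-ph/9601314.\\
Martins, K., Blaschke, D., Quack, E. (1995). {\it Phys. Rev.} \underline{C 51}, 2723.\\
Matinyan, S.G., M\"uller, B. (1998). {\it Phys. Rev.} \underline{C 58}, 2994.\\
Matsui, T., Satz, H. (1986). {\it Phys. Lett.} \underline{B 178}, 416.\\
Satz, H. (2009). arXiv:0903.2778.\\
Sibirtsev, A., Voloshin, M.B. (2005). {\it Phys. Rev.} \underline{D 71}, 076005.\\
Song, T., Zhao, J., Aichelin, J., Bratkovskaya, E. (2026). arXiv:2605.29479.\\
Sorge, H., Shuryak, E., Zahed, I. (1997). {\it Phys. Rev. Lett.} \underline{79}, 2775.\\
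Wong, C.-Y., Swanson, E.S., Barnes, T. (2000). hep-ph/9912431 and nucl-th/0002034.\\
Yan, J., Cao, X.-H., Du, M.-L., Guo, F.-K. (2026). arXiv:2601.18103.

\end{document}
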